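# Gradient pricing without gradient dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Hssaine and Kamble proved that gradient pricing converges to a local Nash equilibrium in consider-then-choose markets that satisfy *gradient dominance*. They asked what happens beyond that condition. We prove convergence under a strictly weaker condition, with weaker regularity, and with noisy gradients or purchase data alone. Our condition holds for any number of sellers whenever customers rank sellers strictly, however heterogeneous their rankings and budgets are. Strict rankings are the largest class of customer behaviours that guarantees convergence for generic costs. In unrestricted markets, deciding whether an equilibrium exists is NP-hard.

## 1. Model and previous results

We use the Consider-then-Choose with Lexicographic Choice (CLC) model of [BHK]. Seller $i\in[N]$ has a price $p_i\in[0,1]$ and a unit cost $c_i\in[0,1)$. In [BHK] all costs are zero.

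A customer has a budget $w\in[0,1]$ and a *type* $\theta$. A type consists of a set of considered sellers, a weak ranking of them, and a tie-breaking order. The ranking comes from the attributes that she puts before price. Among the considered sellers with $p_i\le w$, she keeps the best-ranked ones and buys from the cheapest, using the tie-breaking order at equal prices. Every CLC customer has this form, and every type is realized by using seller identity as an attribute.

A type is **strict** if its ranking has no indifferences. Examples are loyal customers (who consider one seller), satisficers, and "Best-I-Can-Afford" customers facing distinct qualities.

Budgets of type $\theta$ have a continuous density $f_\theta$ on $[0,1]$, of total mass $\mu_\theta$. A *local Nash equilibrium* (LNE) is a price vector at which every price locally maximizes its seller's profit.

Let $\Theta_i(S)$ be the set of types that consider $i$ and for which every other seller ranked weakly above $i$ lies in $S$. Let $q$ be a price vector on a set $S\not\ni i$, and let $0\le x\le\min q$, with $\min\emptyset=1$. Put

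$$
D_i(x\mid q)=\sum_{\theta\in\Theta_i(S)}\int_x^{m_\theta}f_\theta,\qquad
g_i(x\mid q)=D_i(x\mid q)-(x-c_i)\sum_{\theta\in\Theta_i(S)}f_\theta(x). \tag{1}
$$

Here $m_\theta$ is the lowest price of a seller that $\theta$ ranks strictly above $i$, or $1$ if there is none.

When prices are distinct and $S$ is the set of sellers priced above $i$, these are the demand and the profit derivative of $i$ at price $x$. They do not depend on lower prices, which is the pseudo-competitive property of [BHK]. Both are continuous on their compact domains. We write $g_i(x\mid q,T)$ when $q$ is extended by giving every seller in $T$ the price $x$. Finally, $h_i=\sum_{\theta\in\Theta_i(\emptyset)}f_\theta$ is the density of customers whose sole favourite is $i$, and $s_i=\int_0^1 h_i$.

**Previous results.** *Gradient dominance* says that the sellers can be numbered so that

$$
g_i(x\mid q)>g_j(x\mid q,\{i\})\qquad\text{for all } i<j,\ \ 0<x<1,\ \ \min q\ge x. \tag{GD}
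$$

This is the form in which [BHK] use their Assumption 2. They order the sellers by dominance, and their convergence proof takes the difference to be uniformly positive.

Their main theorem [BHK, Theorem 3] says that exact gradient ascent, with $\sum\eta_t=\infty$ and $\sum\eta_t^2<\infty$, converges to an LNE under (GD) and their Assumption 3. That assumption requires Lipschitz gradients, strong unimodality and a non-vanishing condition. They also compute an LNE in $O(N^2)$ steps under (GD) and unimodality, and find all LNE in $O(N\cdot N!)$ steps under unimodality alone. They leave computation and learning beyond (GD) open, and we know of no later improvement.

Related work treats different games. Bichler, Hierhager and Höhener [BHH] prove convergence of symmetric gradient play in Bayesian pricing games. Caragiannis et al. [C+] prove hardness of equilibrium existence with quasi-linear buyers.

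## 2. New results

A *stationary prefix* is a possibly empty partial price vector $1>q_{i_1}>\dots>q_{i_k}>0$ with

$$
g_{i_l}(q_{i_l}\mid q_{i_1},\dots,q_{i_{l-1}})=0\quad\text{for all }l.
$$

We use three conditions.

**(ND)** For every stationary prefix $q$ and every seller $j$ outside it, $g_j(\cdot\mid q)$ is nonzero at $\min q$ and vanishes on no open interval.

**(U)** For the same $q$ and $j$, every zero of $g_j(\cdot\mid q)$ in $(0,\min q)$ is a local maximizer of $(x-c_j)D_j(x\mid q)$.

**(L) Layered single crossing.** The sellers can be given integer levels $\ell(i)$ such that the following hold for all $i\ne j$, all $q$ on a set $S\subseteq[N]\setminus\{i,j\}$, and all $x\in(0,1)$ with $x\le\min q$.

* **(L1)** If $\ell(i)=\ell(j)$, then $\operatorname{sgn} g_j(x\mid q,\{i\})\le\operatorname{sgn} g_j(x\mid q)$.
* **(L2)** If $\ell(i)<\ell(j)$, then $g_i(x\mid q)>g_j(x\mid q,T\cup\{i\})$ for every $T\subseteq[N]\setminus(S\cup\{i,j\})$ whose levels lie in $[\ell(i),\ell(j)]$.

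Condition (L1) is a single-crossing condition in the sense of [MS]. It says that a seller who wants to raise her price when just below a rival still wants to when just above him. For the empty prefix, (ND) gives $h_j(1)>0$ for all $j$, and we assume this throughout.

**Dynamics.** Let $\sigma_t$ list the sellers by decreasing price $p(t)$, with ties broken arbitrarily. Let $G_i(t)=g_i(p_i(t)\mid q)$, where $q$ holds the prices of the sellers preceding $i$ in $\sigma_t$. With $\Pi$ the projection onto $[0,1]^N$, consider

$$
p(t+1)=\Pi\big(p(t)+\eta_t(G(t)+b(t))+e(t)\big), \tag{2}
$$

where

$$
0<\eta_t\to0,\quad \sum_t\eta_t=\infty,\quad b(t)\to0,\quad \sum_t\mathbf 1\{\sigma_t=\sigma\}\,e(t)\ \text{converges for each order }\sigma. \tag{3}
$$

The last condition holds for absolutely summable errors. By $L^2$ martingale convergence, it also holds almost surely when $e(t)=\eta_t\xi(t)$, where $\xi(t)$ has mean zero given the past (including $\sigma_t$) and $\sum\eta_t^2\,\mathbb E|\xi(t)|^2<\infty$.

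**Theorem 1.** *Assume (ND) and (L). Every sequence satisfying (2) and (3) converges to a vector of distinct prices in $(0,1)$ at which all profit derivatives vanish. Under (U), the limit is an LNE.*

Say that budgets are *common* if $f_\theta=\mu_\theta f$ for a single probability density $f$. For $i\neq j$, define three customer masses:

* $s_{ij}$ is the mass who rank $i$ alone first and $j$ alone second.
* $t_{ij}$ is the mass who rank $i$ and $j$ equally.
* $a_{ij}$ is the mass who consider $j$ and do not rank $i$ weakly above $j$.

**Proposition 2.** *Assumption 3 of [BHK] implies (ND) and (U). Condition (L) holds in each of these cases:*

1. *(GD) holds.*
2. *All types are strict. Budgets may be arbitrarily correlated with types.*
3. *Budgets are common and $t_{ij}(a_{ij}-s_j)\le s_js_{ij}$ for all $i\ne j$. This includes every duopoly with common budgets.*

Thus Theorem 1 contains the main theorem of [BHK]; their convention at exact ties is treated in Section 4. The extension is large. With common budgets and zero costs, we show that (GD) fails as soon as one seller is the sole favourite of more than a $1/(N-1)$ fraction of customers. Case 2 has no such restriction.

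Gradients are not needed either. Normalize the customer mass to $1$, take $0<\delta_t<1/(N+1)$, and let $r_i\in[N]$ be the position of $i$ from the bottom of $\sigma_t$. Spread the prices apart by setting

$$
\hat p_i=(1-(N+1)\delta_t)\,p_i(t)+\delta_tr_i .
$$

Pick a seller $i$ uniformly at random. Show $\hat p$ to one random customer, and show $\hat p$ with $\hat p_i$ raised by $\delta_t/2$ to another. Let $Y$ and $Y'$ be the realized profits of $i$. Add $2N\eta_t(Y'-Y)/\delta_t$ to $p_i(t)$ and project.

**Corollary 3.** *Assume (ND), (U) and (L). If $\delta_t\to0$, $\sum\eta_t=\infty$ and $\sum\eta_t^2/\delta_t^2<\infty$, this process converges almost surely to an LNE.*

The next theorem assumes none of (ND), (U) and (L). Call a population *smooth* if all $f_\theta$ are $C^2$ and all $h_i$ are positive on $[0,1]$. *Noisy ascent* is (2) with $\eta_t=1/t$, $b=0$ and $e(t)=\xi(t)/t$, where the $\xi(t)$ are i.i.d., bounded and centred, with nonsingular covariance.

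**Theorem 4.** *Let $\mathcal T$ be a set of types containing the $N$ loyal types. The following are equivalent.*

1. *Every type in $\mathcal T$ is strict.*
2. *For every smooth population on $\mathcal T$ and almost every $c\in(0,1)^N$, noisy ascent converges almost surely to an LNE from every starting point.*
3. *For every smooth population on $\mathcal T$ and almost every $c\in(0,1)^N$, an LNE exists.*

**Theorem 5.** *(a) Under (ND), (U) and (L), given the levels, an LNE can be found with at most $N(N+1)/2$ one-dimensional root computations.*

*(b) Deciding whether a CLC market has an LNE is NP-hard, even with zero costs and budgets uniform on $[0,1]$.*

## 3. Proof of Theorem 1

The difficulty is to exclude accumulation at ties. Averaging to a differential inclusion [BHS] does not do this. For example, take two sellers, zero costs, uniform budgets, and the two strict rankings in equal proportions. At $(x,x)$ the one-sided vector fields are $(1-2x,1-3x)$ and $(1-3x,1-2x)$. Their average vanishes at $x=2/5$, which is not an LNE. In general, even noisy methods can converge to spurious nonsmooth critical points [LH].

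We follow [BHK] in freezing dominance pairs and then inducting from the highest price down. The main new step is Lemma 8.

The *weight* of a set of times is the sum of $\eta_t$ over it. An order $\sigma$ is *essential* if $\{t:\sigma_t=\sigma\}$ has infinite weight. By (3), $p(t+1)-p(t)\to0$.

**Lemma 6.** *Let $(u_t)$ be bounded with $u_{t+1}-u_t\to0$. Let $I$ be an open interval, let $w_t\ge0$, and let $\sum\varepsilon_t$ converge. Suppose that $u_{t+1}-u_t\ge w_t+\varepsilon_t$ for all large $t$ with $u_t\in I$. If $[\liminf u,\limsup u]$ meets $I$, then $\sum w_t<\infty$.*

*Proof.* Suppose $\liminf u<\limsup u$. Then some interval $[a,b]\subset I$ with $a<b$ is crossed downward infinitely often. Each late crossing contains a run of consecutive steps, all starting in $[a,b]$, with total increment at most $a-b+o(1)$. By hypothesis this increment is at least $-o(1)$, a contradiction. So $u_t$ converges to a point of $I$, and summing the inequality gives the claim. ∎

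By (1), $g_i(0\mid q)\ge s_i>0$ and $g_i(1\mid q)\le-(1-c_i)h_i(1)<0$ wherever these are defined. So $G_i+b_i$ is eventually bounded away from zero, and points inward, when $p_i$ is near $0$ or $1$. Projection there only moves the price inward. Apply Lemma 6 to $\pm p_i$ with $w_t$ a multiple of $\eta_t$. It follows that all prices eventually lie in a compact subinterval of $(0,1)$. From then on the projection is inactive.

### Different levels stop crossing

**Lemma 7.** *If $\ell(i)\neq\ell(j)$, all essential orders put $i$ and $j$ in the same relative order.*

*Proof.* By (L2), compactness and uniform continuity, there are $\delta,\kappa>0$ with the following property for large $t$. Suppose that $\ell(i)<\ell(j)$, that $i$ precedes $j$ in $\sigma_t$, that $p_i-p_j<\delta$, and that all sellers between them have levels in $[\ell(i),\ell(j)]$. Then

$$
(G_i+b_i)-(G_j+b_j)\ge\kappa. \tag{4}
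$$

For $\ell(i)<\ell(j)$, let $E_{ij}(\rho)$ be the set of times at which $i$ precedes $j$ and $p_i-p_j<\rho$. We prove the lemma together with the claim that $E_{ij}(\rho)$ has finite weight for all $\rho\in(0,\delta)$. The proof is by downward induction on $\ell(j)-\ell(i)$.

Fix $\rho<\rho'<\delta$. Let $X$ be the set of times in $E_{ij}(\rho')$ at which some seller $k$ between $i$ and $j$ has level outside $[\ell(i),\ell(j)]$. Such a time lies in $E_{kj}(\rho')$ if $\ell(k)<\ell(i)$, and in $E_{ik}(\rho')$ if $\ell(k)>\ell(j)$. By induction $X$ has finite weight. In the base case it is empty.

Put $u_t=(p_i(t)-p_j(t))^+$ and $\chi_t=\mathbf 1\{i\text{ precedes }j\text{ in }\sigma_t\}$. By convexity, the increment of $u$ is at least $\chi_t$ times the increment of $p_i-p_j$. So, for a constant $C$ and all large $t$ with $u_t<\rho'$,

$$
u_{t+1}-u_t\ge\kappa\eta_t\chi_t+\big[\chi_t(e_i(t)-e_j(t))-C\eta_t\mathbf 1_X(t)\big].
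$$

The bracketed terms form a convergent series. Lemma 6 with $I=(-1,\rho')$ gives either $\sum\eta_t\chi_t<\infty$ or $\liminf u_t\ge\rho'$. Each alternative implies both claims. ∎

### The highest remaining price separates

Consider the following statement about a set $S$ of sellers, with $R=[N]\setminus S$.

> $H(S)$: the prices of $S$ converge to a stationary prefix $q$, and $\limsup_t p_j(t)<\min q$ for all $j\in R$.

We have proved $H(\emptyset)$. Assume $H(S)$ with $R\ne\emptyset$, and put

$$
\bar x=\limsup_t\max_{j\in R}p_j(t)\in(0,\min q).
$$

For $j\in R$ and $T\subseteq R\setminus\{j\}$, write $\gamma_j(T)=g_j(\bar x\mid q,T)$. Let $A_\sigma(j)$ be the set of sellers of $R$ that precede $j$ in $\sigma$.

If $\sigma,\tau$ are essential and $A_\sigma(j)\subseteq T\subseteq A_\tau(j)$, then

$$
\operatorname{sgn}\gamma_j(A_\tau(j))\le\operatorname{sgn}\gamma_j(T)\le\operatorname{sgn}\gamma_j(A_\sigma(j)). \tag{5}
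$$

Indeed, by Lemma 7 every seller of $A_\tau(j)\setminus A_\sigma(j)$ has the same level as $j$. Add these sellers one at a time and apply (L1).

If $\gamma_k(\emptyset)=0$, then $q$ extended by $q_k=\bar x$ is a stationary prefix. So (ND) gives

$$
\gamma_k(\emptyset)=0\ \Longrightarrow\ \gamma_j(\{k\})\ne0\quad\text{for all }j\in R\setminus\{k\}. \tag{6}
$$

**Lemma 8.** *There is $\rho>0$ such that, for all large $t$, at most one seller of $R$ has a price above $\bar x-\rho$.*

*Proof.* Otherwise there are $t_n\to\infty$ with $p(t_n)\to z$, where $K=\{j\in R:z_j=\bar x\}$ has at least two elements. We average over short windows just before and just after $t_n$.

*The windows.* Choose $t_n^0\to\infty$ such that $[t_n^0,t_n)$ has weight at least $1$. Choose positive $\epsilon_n\to0$ bounding all of the following:

* $|p(t_n)-z|$;
* $\eta_t$ and $\max_{j\in R}p_j(t)-\bar x$, for all $t\ge t_n^0$;
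* $\big|\sum_{t\le r<t'}\mathbf 1\{\sigma_r=\sigma\}e(r)\big|$, for all $\sigma$ and all $t'>t\ge t_n^0$;
* the weight of the times $t\ge t_n^0$ at which $\sigma_t$ is not essential.

Put $\omega_n=\sqrt{\epsilon_n}$. Choose $t_n^-<t_n<t_n^+$ so that $[t_n^-,t_n)$ and $[t_n,t_n^+)$ each have weight $\omega_n+O(\epsilon_n)$.

On both windows $p(t)=z+O(\omega_n)$. Hence $\sigma_t$ lists $S$ first, then $K$, then the rest. For $j\in K$ we have $G_j(t)+b_j(t)=\gamma_j(A_{\sigma_t}(j))+o(1)$, uniformly on the windows.

Pass to a subsequence along which the fraction of weight spent in each order converges. This gives probability vectors $\lambda^-$ for the earlier window and $\lambda^+$ for the later one. Both are supported on essential orders. For $j\in K$ put

$$
v_j^\pm=\sum_\sigma\lambda^\pm_\sigma\,\gamma_j(A_\sigma(j)).
$$

Summing (2) over the windows gives $p_j(t_n^\pm)=\bar x\pm\omega_nv_j^\pm+o(\omega_n)$. These prices are at most $\bar x+o(\omega_n)$, so

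$$
v_j^+\le0\le v_j^-\qquad(j\in K). \tag{7}
$$

For nonempty $B\subseteq K$, let $\sigma(B)$ be the first member of $B$ in $\sigma$. At each step, the increment of $\max_{j\in B}p_j$ is at least the increment of $p_{\sigma_t(B)}$. This is a discrete form of Tanaka's formula. Sum it over each window, noting that the error terms contribute $O(\epsilon_n)$, and divide by $\omega_n$:

$$
\sum_\sigma\lambda^+_\sigma\,\gamma_{\sigma(B)}\big(A_\sigma(\sigma(B))\big)\le\max_{j\in B}v_j^+\le0, \tag{8}
$$

$$
\sum_\sigma\lambda^-_\sigma\,\gamma_{\sigma(B)}\big(A_\sigma(\sigma(B))\big)\le\min_{j\in B}v_j^-. \tag{9}
$$

*The first seller.* Call $k$ a *leader* if $k=\sigma(K)$ for some $\sigma$ in the support of $\lambda^+$ or $\lambda^-$. Every leader has $\gamma_k(\emptyset)\ge0$. Otherwise (5) makes $\gamma_k(A_\tau(k))$ negative for every essential $\tau$, so $v_k^-<0$, contrary to (7).

Call a leader *critical* if $\gamma_k(\emptyset)=0$. By (8) with $B=K$, the leader of every order in $\operatorname{supp}\lambda^+$ is critical.

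Let $i$ be any critical leader. By (5), $\gamma_i(A_\tau(i))\le0$ for every essential $\tau$. Since $v_i^-\ge0$, we obtain

$$
v_i^-=0,\qquad\gamma_i(A_\tau(i))=0\quad\text{for all }\tau\in\operatorname{supp}\lambda^-. \tag{10}
$$

Now (9) with $B=K$ shows that the leader $k$ of each $\tau\in\operatorname{supp}\lambda^-$ is critical. Suppose $k\ne i$. Then $\gamma_i(\{k\})\le0$ by (5), so $\gamma_i(\{k\})<0$ by (6). Applying (5) again gives $\gamma_i(A_\tau(i))<0$, contrary to (10).

So $i$ leads every order in $\operatorname{supp}\lambda^-$. Since $i$ was an arbitrary critical leader, it is the only one. It therefore leads every order in both supports.

*The second seller.* Apply (8) with $B=K\setminus\{i\}$. It gives $\sigma\in\operatorname{supp}\lambda^+$ and $j\in K$ with $A_\sigma(j)=\{i\}$ and $\gamma_j(\{i\})\le0$. By (6), $\gamma_j(\{i\})<0$. Every $\tau\in\operatorname{supp}\lambda^-$ has $i\in A_\tau(j)$, so (5) gives $\gamma_j(A_\tau(j))<0$. Hence $v_j^-<0$, contrary to (7). ∎

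### Completing the induction

Choose $i\in R$ with $\limsup p_i=\bar x$. By Lemma 8, whenever $t$ is large and $p_i(t)>\bar x-\rho$, the sellers preceding $i$ are exactly those of $S$. At these times,

$$
G_i(t)+b_i(t)=g_i(p_i(t)\mid q)+o(1).
$$

Let $y\in[\liminf p_i,\bar x]$ with $y>\bar x-\rho$. If $g_i(y\mid q)\neq0$, apply Lemma 6 to $p_i$ near $y$, or to $-p_i$ near $-y$, according to the sign. It gives $\sum\eta_t<\infty$, which is false. So $g_i(y\mid q)=0$ for all such $y$.

By (ND) these points cannot fill an interval. Hence $p_i\to\bar x$ and $g_i(\bar x\mid q)=0$. By Lemma 8, all other prices in $R$ are eventually at most $\bar x-\rho$. This proves $H(S\cup\{i\})$.

By induction, $p(t)$ converges to a stationary prefix containing all sellers. Its prices are distinct, so (1) describes each seller's profit near her limit price. Under (U) each price is a local maximizer. ∎

## 4. Proofs of Proposition 2 and Corollary 3

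**Regularity.** Let $x^*$ be the maximizer of $xD_j(x\mid q)$ on $[0,\min q)$, with $x^*=\infty$ if there is none. Assumption 3 of [BHK] includes two conditions:

* For some $\kappa>0$, $|g_j(x\mid q)|\ge\kappa\,|x-\min\{x^*,\min q\}|$ on $[0,\min q)$.
* If $q$ is a nonempty sequence of successive such maximizers and $x^*=\infty$, then $g_j(\min q\mid q)>0$.

By the first, $x^*$ is the only possible zero in $[0,\min q)$. This gives (U) and excludes intervals of zeros. It also shows that a stationary prefix is a sequence of successive maximizers. If $x^*$ is finite, as it is for empty $q$, the first condition gives $g_j(\min q\mid q)\neq0$. Otherwise the second does. So (ND) holds.

**Case 1.** Take $\ell(i)=i$, so that (L1) is vacuous. List $T\cup\{i,j\}$ as $i=k_0<\dots<k_r=j$. Repeated use of (GD) gives (L2):

$$
g_{k_0}(x\mid q)>g_{k_1}(x\mid q,\{k_0\})>\dots>g_{k_r}(x\mid q,\{k_0,\dots,k_{r-1}\}).
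$$

**Cases 2 and 3.** Use a single level, so that (L2) is vacuous. For (L1), assume $g_j(x\mid q)\le0$. It suffices to prove that $\Delta\le0$, where

$$
\Delta=g_j(x\mid q,\{i\})-g_j(x\mid q)=\sum_{\theta\in\Theta_j(S\cup\{i\})\setminus\Theta_j(S)}\Big[\int_x^{m_\theta}f_\theta-(x-c_j)f_\theta(x)\Big].
$$

Since $D_j(x\mid q)\ge\int_x^1h_j>0$, we have $x>c_j$. Every type in the sum ranks $i$ weakly above $j$. If it ranks $i$ strictly above $j$, then $m_\theta=x$ and its term is nonpositive. This settles Case 2.

In Case 3, put $y=(x-c_j)f(x)$ and $\bar F=\int_x^1f$. Then $s_j\bar F\le D_j(x\mid q)\le a_{ij}y$. The types counted by $s_{ij}$ contribute $-s_{ij}y$ to $\Delta$. A type that ranks $i$ and $j$ equally contributes at most

$$
\mu_\theta(\bar F-y)\le\mu_\theta\, y\,(a_{ij}/s_j-1).
$$

As $a_{ij}\ge s_j$, we get $\Delta\le y\,[\,t_{ij}(a_{ij}/s_j-1)-s_{ij}]\le0$. For $N=2$ we have $a_{ij}=s_j$, so the hypothesis always holds. ∎

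**The restriction imposed by (GD).** Assume (GD), common budgets, zero costs and total mass $1$. Apply (GD) with $i=1$ and empty $q$. Letting $x\to0$ gives $s_1\ge s_j$. Letting $x\to1$ gives $s_1\le\mu(\Theta_j(\{1\}))$. The sets $\Theta_j(\{1\})$, $j\ne1$, are disjoint. Hence $\max_is_i\le1/(N-1)$, as claimed in Section 2.

**The tie rule of [BHK].** In their algorithm, sellers with exactly equal prices independently use their left or right derivative, each with probability $1/2$. We show that under (GD) the tied steps almost surely have finite weight. They can then be absorbed into $e(t)$, and Theorem 1 applies.

The boundary argument is unchanged. Repeat the induction of Lemma 7 with $E_{ij}(\rho)=\{t:0\le p_i-p_j<\rho\}$. Outside a set $X$ of finite weight, at times in $E_{ij}(\rho')$ every seller priced in $[p_j,p_i]$ has level in $[\ell(i),\ell(j)]$.

Call a time in $E_{ij}(\rho')\setminus X$ *good* if $p_i>p_j$, or if $i$ uses her right derivative and $j$ his left. At a good time the two derivatives come from a single order, so (4) holds. At the other times in this set, $u_t=0$, so $u$ cannot decrease. By Lemma 6, either $\liminf u\ge\rho'$ or the good times have finite weight. Each time in $E_{ij}(\rho')\setminus X$ is good with conditional probability at least $1/4$. The conditional Borel–Cantelli lemma for bounded nonnegative summands now shows that $E_{ij}(\rho)$ almost surely has finite weight.

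**Proof of Corollary 3.** The prices $\hat p$ lie in $[\delta_t,1-\delta_t]$, follow the order $\sigma_t$, and are at least $\delta_t$ apart. So the probe crosses no other price. The conditional mean of coordinate $i$ of the unprojected update is therefore $\eta_t$ times an average of $g_i$ over points in the order $\sigma_t$ within $O(\delta_t)$ of $p(t)$. By uniform continuity it equals $\eta_t(G_i(t)+o(1))$. The centred part is $O(\eta_t/\delta_t)$, which is square-summable. Thus (3) holds almost surely, and Theorem 1 applies. ∎

## 5. Proof of Theorem 4

We use the following theorem of Pemantle [P, Theorem 1]. Suppose that $X_{t+1}=X_t+(F(X_t)+\xi_t)/t$ whenever $t$ is large and $X_t$ is near a zero $z$ of a $C^2$ field $F$. Suppose that the $\xi_t$ are bounded martingale differences, with $\mathbb E[(\xi_t\cdot v)^+\mid\text{past}]$ bounded below by a positive constant for all unit vectors $v$. If $DF(z)$ has an eigenvalue with positive real part, then $\mathbb P(X_t\to z)=0$.

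**1 ⇒ 2.** Condition (L) holds for every $c$, by Proposition 2.

Fix distinct sellers $i_1,\dots,i_k$, and let $\Delta_k=\{1\ge x_1\ge\dots\ge x_k\ge0\}$. Let $d_l$ be the sum of $f_\theta$ over $\Theta_{i_l}(\{i_1,\dots,i_{l-1}\})$, so that $d_l\ge h_{i_l}>0$. By (1),

$$
g_{i_l}(x_l\mid x_1,\dots,x_{l-1})=d_l(x_l)\,\big(c_{i_l}-\Psi_l(x)\big),\qquad
\Psi_l(x)=x_l-\frac{D_{i_l}(x_l\mid x_1,\dots,x_{l-1})}{d_l(x_l)}.
$$

On $\Delta_k$, each $m_\theta$ is a fixed coordinate or the constant $1$. So $\Psi:\Delta_k\to\mathbb R^k$ is $C^2$, does not depend on $c$, and has a triangular Jacobian. The set $\Psi(\partial\Delta_k)$ is null, and by Sard's theorem so is the set of critical values.

For almost every $c$, the vector $(c_{i_1},\dots,c_{i_k})$ avoids these sets for every sequence of sellers. Its preimage is then a compact set of regular interior points, and so is finite. Finiteness and the absence of boundary points give (ND).

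By Theorem 1, noisy ascent converges almost surely to one of finitely many stationary vectors with distinct interior prices. Near each of them the gradient field is $C^2$. Its Jacobian is triangular, with nonzero diagonal entries $\partial g_i/\partial p_i$. If one entry is positive, Pemantle's theorem excludes that limit almost surely. If all are negative, the limit is an LNE.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** Suppose that $\theta\in\mathcal T$ ranks $i$ and $j$ equally. Give every seller loyal customers with density $1$. Give $\theta$ a smooth density of mass $1$ that is positive exactly on $(0.7,0.8)$. Normalizing the total mass changes nothing. Take $c_i,c_j\in(0,0.1)$ and all other costs in $(0.8,1)$. These cost vectors have positive measure, and we show that none admits an LNE.

In an LNE every price exceeds its cost, since otherwise a small increase is profitable. So type $\theta$ can afford no seller other than $i$ and $j$. Say $p_i\ge p_j$.

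* If $p_i>p_j$, seller $i$ serves only loyal customers, so $p_i=(1+c_i)/2<0.55$. The profit derivative of $j$ is then $2+c_j-2p_j>0$.
* If $p_i=p_j<0.8$, the seller who loses the tie gains by undercutting.
* If $p_i=p_j\ge0.8$, a small price cut increases the profit from loyal customers and loses nothing else.

Each case contradicts local optimality. ∎

## 6. Proof of Theorem 5

**(a)** We maintain a stationary prefix $q$ with $g_j(\min q\mid q)<0$ for every remaining seller $j$. The empty prefix qualifies.

Since $g_j(0\mid q)>0$, each $g_j(\cdot\mid q)$ has a largest zero $x_j\in(0,\min q)$. Among the remaining sellers of smallest level, choose $i$ with the largest $x_i$, and append $i$ at that price.

If a remaining seller $j$ has the same level, then $g_j(x_i\mid q)\le0$. So $g_j(x_i\mid q,\{i\})<0$ by (L1) and (ND). If $j$ has a larger level, the same inequality follows from (L2). The invariant is preserved. After at most $N+(N-1)+\dots+1$ root computations the prefix contains all sellers, and by (U) it is an LNE.

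**(b)** We reduce from 3-SAT with $M$ clauses, each on three distinct variables. Masses are left unnormalized. Put $\epsilon=1/(3500M)$.

* For each variable, create literal sellers $u,\bar u$ and the types $u\succ\bar u$ and $\bar u\succ u$, each of mass $1$. Create one additional pair $z,\bar z$ in the same way.
* For each clause, create sellers $a,b$. Give $a$ a loyal mass $\epsilon$, and add the types $z\succ a$ and $\bar z\succ a$, each of mass $8\epsilon$. Do the same for $b$.
* For each clause, add a type $l_1\succ l_2\succ l_3\succ a\sim b$ of mass $\epsilon$. Here $l_1,l_2,l_3$ are its literals in increasing order of variable index.

*The pairs.* A member of a pair who charges $x$ while her partner charges $x'$ earns $x[(1-x)+(x'-x)^+]$ from the two types of mass $1$. The types created for the clauses have total mass $0.01$. They add a continuous term whose one-sided derivatives lie in $[-0.01,0.01]$.

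So neither $0$ nor $1$ is locally optimal. A tie would require $1-3x\ge-0.01$ and $1-2x\le0.01$, which is impossible. By the first-order conditions, in any LNE one price of each pair lies in $[0.495,0.505]$ and the other in $[0.37,0.38]$. Call the cheaper literal *true*.

The dearer of $z,\bar z$ locally earns a multiple of $x(1-x)$, so she charges exactly $1/2$. Let $y\in[0.37,0.38]$ be the other price in that pair.

*The clauses.* Apart from the type $l_1\succ l_2\succ l_3\succ a\sim b$, each of $a,b$ earns

$$
\beta(x)=\epsilon x\big[(1-x)+8(\tfrac12-x)^++8(y-x)^+\big].
$$

The derivative of $\beta/\epsilon$ is $5+8y-34x$ on $(0,y)$, then $5-18x$ on $(y,\frac12)$, then $1-2x$. So $\beta$ strictly increases up to $r=(5+8y)/34$ and strictly decreases afterwards. Note that $0.46<2r<0.48$.

Let $m$ be the lowest price among the clause's literals, so $m>r$. The cheaper of $a,b$ additionally earns $\epsilon x(m-x)^+$.

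Equal prices $x$ for $a,b$ are never an equilibrium. At $x=0$ a seller gains by raising her price. For $0<x<m$, the seller who loses the tie gains by undercutting. For $x\ge m$, a price cut increases $\beta$.

If the prices differ, the dearer seller must charge $r$. On $[0,r)$ the cheaper seller has derivative $\epsilon[34(r-x)+m-2x]$. She therefore has a local optimum there exactly when $m<2r$. This happens exactly when the clause has a true literal. So an LNE yields a satisfying assignment.

Conversely, take a satisfying assignment, and declare $z$ true. Set the prices pair by pair, in increasing order of variable index. A literal's profit depends only on the prices in her own pair and in earlier pairs.

Give the false literal a profit maximizer on $[0.45,0.55]$. Her profit there does not depend on her partner's price, provided that price is below $0.45$. Then give the true literal a profit maximizer on $[0.35,0.40]$. By the derivative bounds both maximizers are interior, so they are local optima. Every clause has $m<2r$, so its two sellers can be priced as above. The result is an LNE. ∎

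## 7. Limits of the results

Condition (ND) cannot simply be deleted from Theorem 1. The duopoly of loyal and price-first customers in [BHK, Appendix B.1] satisfies (L) and (U) but has no LNE.

Condition (L) is sufficient, and we do not claim that it is necessary for an individual market. It can fail with three or more sellers and many price-first customers. By Theorem 5(b), no polynomial-time test identifies exactly the markets that have an LNE unless P = NP.

Corollary 3 uses probes that preserve the price order. It does not cover the unmodified Kiefer–Wolfowitz probes used in the simulations of [BHK].
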